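# Exact simulation of the coalescent with recombination in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statistical work on recombination relies on simulating the genealogies of long sequences. Chen, Ma and Wang proved that the spatial algorithm *SC* and the back-in-time algorithm generate ancestral recombination graphs with the same distribution. Both algorithms construct the whole graph, which is far larger than the sequence of local trees that it encodes, and their fast variants change the distribution. We give an algorithm whose local trees have exactly the back-in-time distribution. For $N$ sequences and scaled recombination rate $\rho$, its expected running time is $O((N+\rho)^{1+\varepsilon})$ for any fixed $\varepsilon>0$. The exponent $1$ is optimal.

## 1. Introduction

Under recombination, the genealogy of a sample changes along the sequence. These local trees determine the distribution of neutral genetic variation, so they are what a simulation usually has to deliver.

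The back-in-time model is due to Hudson [9], and Griffiths and Marjoram [8] described its output as the ancestral recombination graph (ARG). Wiuf and Hein [17] built the graph by moving along the sequence, and the algorithm *SC* [15] removed their redundant branches. Chen, Ma and Wang [6, Theorem 8] proved that *SC* has exactly the back-in-time distribution.

This exactness is expensive. Kelleher, Etheridge and McVean [10] showed that the local trees can be stored in space $O(N+\rho\log N)$, but the running time of their exact simulator is reported to be about quadratic in $\rho$ [2]. The faster algorithms SMC, SMC′, MaCS and *scrm* [13, 12, 5, 14] discard long-range linkage. We know of no published exact algorithm with running time $O(\rho^{2-\gamma})$ for any $\gamma>0$.

We show that exactness and almost linear time can be had together (Theorem 1). Short-range linkage is simulated directly. Long-range linkage is revealed only when it may affect a coalescence. A cheap random search usually supplies this information with a certificate of correctness. When the search fails, it is replaced by an exact sweep along the sequence, in the spirit of [17, 15].

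The idea of revealing only the randomness on which an answer depends comes from perfect simulation [7, 3, 1] and local access to random objects [4]. Our small parameter is the logarithmically small density of ancestors along a long sequence, a phenomenon studied in [16, 11]. We prove the uniform estimates that we need. Trees are stored as in [10].

Section 2 prepares the back-in-time model. Section 3 presents the algorithm and the main results. Section 4 contains the proofs.

## 2. Preparation: the back-in-time model

### 2.1. State space

Let $p$ be the breakpoint density and put $R=\rho/2$. The map $s\mapsto R\int_0^s p$ turns the sequence into $[0,R)$. A *particle* is a pair (sample, position), and distances between particles refer to their positions. A state is a partition of the particles into *lineages*. Initially each sample is one lineage.

Each pair of lineages *merges* at rate 1. Each lineage is *cut* at $u\in\mathbb R$ at rate $du$ into its parts on the two sides of $u$. We allow cuts that leave one part empty. Call this process $X$.

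We write $x\sim z$, and call $x$ and $z$ *linked*, if they lie in the same lineage. "Before $s$" means at a smaller value of coalescent time, and the state "at $s$" is the state just before $s$.

The links between particles at position $u$ define the local tree $\mathcal T_u$. Apart from empty parts, the process of [6] differs from $X$ only by omitting cuts in an initial stretch that has found its common ancestor. Both processes restrict to the same Markov chain on the positions that have not found theirs. Hence their local trees have the same joint law.

By lengthening the sequence, we may assume that $R\ge N$ and that $R$ is large. Fix $0<\varepsilon<1/2$, let $H$ be the power of 256 in $[R^\varepsilon,256R^\varepsilon)$, and set
$$\lambda=\log R,\qquad b=(\log\lambda)^2,\qquad t_0=H/(2R),\qquad T=\lambda^2 .$$
"With high probability" (w.h.p.) means with probability at least $1-R^{-\alpha}$, where $\alpha$ is any prescribed constant. Constants $C$ may depend on $\varepsilon$ and $\alpha$. We take union bounds over polynomially many events without comment.

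Let $\ell=\ell(t)$ be the largest power of two not exceeding $H/t$.

- The *cells* at time $t$ are the dyadic intervals $c$ of length $|c|=\ell H^{-1/4}$.
- A *piece* is a nonempty intersection of a lineage with a cell.
- A *row* is a dyadic time interval of length $1/\ell$, and a *box* is a cell times a row.

The *visible history* records the links between particles at distance at most $2\ell$, and the cuts within distance $\ell$ of the lineage being cut. Other cuts do not change these links, and neither do merges of lineages more than $2\ell$ apart. The visible history determines the local trees. Up to time $2t_0$ every link is visible.

### 2.2. Typical behavior

For $t>2t_0$, put $\ell=\ell(t)$ and $\Delta=b^4/\ell$. The *span* of $t$ is $[s_0,t]$, where $s_0$ is the largest multiple of $\Delta$ not exceeding $t-\Delta$. A particle $x$ is *quiet* in this span if two visible conditions hold:

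- The particles linked to $x$ at time $s$ and within distance $2\ell(s)$ of it form a set that does not depend on $s$ and lies within $\ell/10$ of $x$. This set is the *atom* of $x$.
- In each subinterval of length $b/\ell$, the lineage of $x$ is cut on each side of $x$ within distance $\ell$.

Fix a large constant $K$. A *tile of scale $d$*, for a power of two $d\in[1,16R]$, is a time interval $[iK/d,(i+1)K/d)$. Two tiles are adjacent if they are consecutive at one scale, or if one is a half of the other. A tile is *blocking* for $x$ if, during it, the lineage of $x$ is cut on each side at distance in $(d/2,d)$ from $x$.

**Proposition 1.** *There is a power of two $\eta$ of order $1/\lambda$ such that, with $k=\eta|c|$, the following hold w.h.p. throughout $[t_0,T]$.*

1. *A dyadic interval of length $l\ge H^{1/2}/t$ meets at most $\eta l$ lineages at time $t$. This also holds on $[t_0/2,t_0]$.*
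2. *For each particle, at least half the tiles in any connected set of at least $\lambda$ tiles are blocking. In particular, its lineage is cut on each side within distance $d$ in every period of length $C\lambda/d$.*
3. *Every lineage meets at most $\lambda^C$ cells.*
4. *In the ARG restricted to one cell and to a period of length $\lambda^6/\ell$, each connected component has at most $C$ pieces.*
5. *Call a lineage heavy if it meets more than $\lambda^{1/4}$ cells. At most $C\lambda^{-1/4}k$ heavy lineages meet a given cell.*
6. *At any time in a span, at most $\lambda^{-1/2}k$ pieces of a given cell contain a particle that is not quiet.*

Proposition 1 is proved in Section 4.1.

We give each cell $k$ numbered *slots*. New pieces take the free slots of least number, and the slots are reassigned when $\ell$ changes.

### 2.3. Partial construction of the process

Give each merge an auxiliary uniform mark $\theta\in[0,1)$. We use three kinds of *indices*. Given the past, an index with time coordinate $s$ *names* at most one transition at time $s$.

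- A cut index $(x,u,s)$ has intensity $du\,ds$. It names the cut of the lineage of $x$ at $u$.
- A merge index $(x,v,w,s)$, with $w\in(0,1]$, has intensity $\eta\,dv\,dw\,ds$. It names the merge of the lineage of $x$ with the lineage in slot $\lceil wk\rceil$ of the cell containing $v$. The mark $\theta$ is the relative position of $v$ in that cell.
- A visible index has unit intensity and is of one of two forms. The index (slot, $u,s$), with $u$ within $\ell$ of the slot's cell, names the corresponding cut if $u$ is within $\ell$ of the piece. The index (ordered pair of slots, $\theta,s$), with cells within $2\ell$, names the corresponding merge if the pieces are within $2\ell$.

An index names nothing if a slot is empty or the two lineages coincide.

A *request* is a set of indices. It is answered by a fresh Poisson sample, whose elements are called *points*. A request may be scanned in order of time, or for cuts in order of position, and stopped at its first point. Indices have priority in order of request, and within one request in order of cells and slots. The *transcript* $\sigma$ consists of $X$ up to $t_0$ and the ordered list of requests and answers.

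Define a law $P_\sigma$ by running forward from $t_0$. A point is *effective* if it names a transition that no requested index of higher priority names, and that transition is then performed. Transitions named by no requested index occur at their usual rates.

Each merge point has a *landing*, consisting of its cell, time and slot. A visible merge point has two landings. Given cells and times, the slots are independent and uniform.

**Proposition 2.** *Suppose that finitely many requests are chosen adaptively from the transcript, and that $X$ is then drawn from $P_\sigma$.*

1. *$X$ has the law of Section 2.1.*
2. *Fix $s_0$. Suppose that an observer is told $X|_{[0,s_0]}$ at the outset. The observer may also inspect in advance, in an order not using this information, random variables that answer requests at times after $s_0$. Each such variable has its original law when it is first seen.*

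Proposition 2 is proved in Section 4.2.

## 3. Main results: an exact algorithm

At a visible merge we must know the two lineages in full, since they may also be close to each other elsewhere. We use two methods to find a lineage.

### 3.1. Probes

A *thread* is created at a landing. It has a birth time, a position $v$ and a *center*, which is the leftmost particle of least sample number in the slot. For a visible landing, $v$ is the left end of the cell. We denote a thread by its center. If the slot is empty, the thread is a dummy whose indices name nothing.

A *probe* starts from one *root* thread. Throughout the probe, $\ell$ and the span $[s_0,t]$ are those of the root's birth time. The *life* of a thread is the smallest time interval containing $s_0$, its birth time and the times of all its requests.

A *star* $(x,t')$ is a thread together with a time. Its cut region and merge region consist of the pairs $(u,s)$ with $s<t'$ and $|u-v|\le8R$ that satisfy, respectively,
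$$(t'-s)\max(|u-v|,16\ell)\le b,\qquad (t'-s)(|u-v|+\ell)\le1000\,b. \tag{3.1}$$
When a probe creates a star, it requests the cut indices of $x$ in the cut region. Indices already requested for that thread are always skipped.

The star is *regular* if, for each power of two $D\in[16\ell,4R]$ and each side of $v$, there is a cut point with
$$D/2<|u-v|\le D,\qquad b/(4D)<t'-s<b/(2D).$$

Each thread carries an *inner window* contained in an *outer window*. These are intervals, possibly empty, that evolve as time decreases. At a cut point of the thread more than $8\ell$ from $v$, the part of each window beyond the point is removed. A window is discarded once it lies within $16\ell$ of $v$. The *full* window is $(v-2R,v+2R)$.

The root starts with a star and two full windows. The merge indices in the windows are requested, all inner windows first. A point found in this way is a *ring*. It creates a child thread, which inherits the current windows, and a star on both threads. If the ring lies in the inner window, both outer windows are reset to full. Otherwise the child gets no inner window. When all stars are regular, the windows lie inside the cut regions.

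Finally, we request all merge indices in the merge regions whose positions are within $\lambda\ell$ of a thread position or cut point of the probe. Any point found by a probe creates a thread and two stars.

The construction stops at the first *defect*:

- (D1) there are more than $3b^2$ rings;
- (D2) a star is not regular or has more than $\lambda^2$ cut points;
- (D3) a new merge point is within $\lambda\ell$ of an existing thread position or cut point of the probe;
- (D4) a new cut point is within $10\ell$ of the position of another thread of the probe.

The center of any thread, from any probe, is *marked* for a given probe if its life meets that probe's span. While the probe is *intact*, we request every merge index in its merge regions whose slot contains a marked center, stopping at the first point. The probe is *broken* when one of the following occurs.

- (B1) It has a defect, or one of its centers is not quiet.
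- (B2) A request for marked slots finds a point.
- (B3) The atom of one of its centers contains the marked center of another thread.
- (B4) A merge point has time $s>2t_0$ in the span and is not a ring of an intact probe. It has been evaluated (Step 3 below), and one of its two lineages contains a center of the probe born after $s$.

### 3.2. Active threads

When a probe breaks, its non-dummy threads become *active*. Their existing stars are called *original*. An active thread uses a second, independent copy of its merge indices.

Each star $(x,t)$ of an active thread is *swept* on both sides. We describe the right side. There is one stage for each $r=\ell,2\ell,4\ell,\dots$ up to $16R$. Put $t_r=t-2b/r$ for an original star and $t_r=t$ otherwise. Let $\tau$ be the last time before $t_r$ at which the lineage of $x$ is cut in $(x,x+r]$. The stage has two parts.

**(a)** Request the merge indices in $[x-8r,x+8r]\times(\tau,t)$. Each new point with an occupied slot and time $s>2t_0$ creates a new star $(x,s)$ and a probe rooted at its landing. The other points are ineffective.

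**(b)** Move $u$ from $x+r$ to $x+2r$, requesting the cut indices at $u$ with times in $(\tau,t_r)$. On meeting a cut point of $x$ or of an acquaintance of $x$ with time in $(\tau,t_r)$, decide whether it cuts the lineage of $x$. If it does, raise $\tau$ to its time. At the end, request the cut indices in $(x+r,x+2r]\times[t_r,t)$.

Here a center or piece is an *acquaintance* of $x$ if, during the life of $x$ or of that center, the two are visibly linked or both occur in the lineages of an evaluated merge point. Visible cut points belong to their pieces, and we follow an acquainted piece through its later changes.

The *territory* of a particle at time $s$ is the closed interval of radius $\ell(s)$ around it. For an active thread we add the closure of the positions where it has requested cuts at time $s$.

### 3.3. The algorithm

*Step 1.* Simulate $X$ directly up to time $t_0$.

*Step 2.* Request the visible indices in increasing time up to the first point. Its time is the *clock*. A cut point, or any point before $2t_0$, is processed from the visible history. Any other point that names a merge gives rise to a probe at each of its landings.

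*Step 3.* Perform the pending tasks, always choosing one of smallest time. The tasks are:

- constructing a probe, at the time of its root;
- parts (a) and (b) of a stage, at time $t_r$;
- *classifying* a cut point of an active thread $x$, or of an acquaintance, that lies in the territory of $x$, which means deciding whether it cuts the lineage of $x$;
- *evaluating* a merge point after $2t_0$ that has a center at both ends and is not a ring of an intact probe, which means finding its two lineages and deciding whether it is effective;
- breaking a probe under (B4).

The last three tasks carry the time of the point concerned. Ties are resolved in the order listed, with the stages of a sweep taken in sequence. After each task, update the marks and apply (B1)–(B3).

*Step 4.* When no task is pending, update the visible history and the trees, and return to Step 2. At time $T$, output the trees.

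*Step 5.* Abandon Steps 2–4 if a cell has more than $k$ pieces, a life would exceed $\lambda^5/\ell$, there are more than $R^3$ stars, or a tree is incomplete at time $T$. In that case simulate $P_\sigma$ directly and output its trees.

### 3.4. Some explanation

A box receives $O(\eta k)$ visible landings, while its cell has $k$ slots. A window finds $O(\eta)$ rings on each of $O(\lambda)$ length scales, so a probe has bounded expected size. Probes therefore occupy a vanishing fraction of the slots and seldom interfere.

Active threads repair the exceptions, but they launch further probes. The main work is to show that this feedback stays small in every box.

### 3.5. Distribution and running time

**Proposition 3.** *Every fact about $X$ used in Steps 2–4 is determined by the transcript at the moment it is needed.*

**Proposition 4.** *W.h.p., Step 5 is not used, at most $b^5\eta k$ threads are born in each box, and each thread has at most $C\lambda^2$ stars.*

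These are proved in Sections 4.3 and 4.4. We count arithmetic on real numbers, memory access, and the generation of a uniform or exponential variable as unit operations.

**Theorem 1.** *For every $\varepsilon>0$ there is an algorithm with the following properties for all $N\ge2$ and $\rho>0$.*

1. *Its output $(\mathcal T_u)_{0\le u<R}$, including all breakpoints and branch lengths, has exactly the law of the local trees of the back-in-time model, and hence of* SC.
2. *Its expected running time is at most $C_\varepsilon(N+\rho)^{1+\varepsilon}$.*

Theorem 1 is proved in Section 4.5.

The exponent cannot be less than 1. One tree has $N-1$ internal nodes, and the expected number of changes in the coalescence time of two fixed samples is proportional to $\rho$.

We do not prove a bound of the form $(N+\rho)\log^C(N+\rho)$. Our constants are large, and we make no claim about practical speed. The output is the sequence of trees, not the list of all events in the ARG.

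## 4. Proofs and technical lemmas

We often use the following consequence of the exponential supermartingale inequality. If $Y_i\in[0,y]$ are adapted to $(\mathcal F_i)$, then w.h.p., for all $m$,
$$\sum_{i\le m}Y_i\le2\sum_{i\le m}E(Y_i\mid\mathcal F_{i-1})+y\lambda^2. \tag{4.1}$$
The same bound holds for a counting process and its compensator.

### 4.1. Proof of Proposition 1

*Part 1.* Consider times in $[t,2t]$, and let $l_0$ be a power of two of order $H^{1/3}/t$. The number $m$ of lineages meeting an interval of length $l_0$ increases at rate at most $l_0m$ and decreases at rate $\binom m2$. From any initial value, it is w.h.p. at most $8l_0$ from time $\lambda^2/l_0$ on.

Suppose that each half of an interval of length $2l$ meets at most $\kappa$ lineages, where $l/\lambda^2\le\kappa\le8l$. Let $M$ count the lineages meeting both halves, and put $m_0=\gamma\kappa^2/l$ with $\gamma$ a small absolute constant.

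If the whole interval meets more than $2\kappa-m_0/2$ lineages at time $s$, then $M(s)<m_0/2$ and each half meets at least $7\kappa/8$. The latter counts increase at rate at most $\kappa l$. So w.h.p. both were at least $5\kappa/8$ throughout the preceding period of length $1/(8l)$.

In that period, whenever $M\le m_0$, it increases at rate at least $\kappa^2/8$. It decreases at rate at most $2lm_0+m_0^2/2\le3\gamma\kappa^2$. By comparison with a biased random walk, w.h.p. it reaches $m_0$ and then stays above $m_0/2$. This is a contradiction.

Thus intervals of length $2^il_0$ satisfy density bounds $\eta_i$, where
$$\eta_0=8,\qquad \eta_{i+1}=\eta_i-\gamma\eta_i^2/4 .$$
The total waiting time is $o(t)$, and $\eta_i$ is of order $1/i$. The lengths in part 1 have $i\ge\frac17\log_2H$, which proves the claim.

In the remaining parts we stop the process if an estimate already proved fails.

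*Part 2.* The cuts on the lineage of a fixed particle form a Poisson process. Using only distances in $(0.6d,0.9d)$, its tiles are blocking independently, each with probability at least $1-2e^{-0.3K}$. At most $(5e)^m$ connected sets of size $m$ contain a given tile. For large $K$, a union bound proves the claim for all particles on a grid of mesh $R^{-C}$.

Cuts at positions where the lineage carries material have intensity at most $N\,du\,dt$. W.h.p. the grid separates all these positions. Every particle then shares its whole history with a neighboring grid particle.

*Part 3.* Fix a power of two $l\ge|c|$ and $L=H^{1/8}$ consecutive dyadic intervals of length $l$. We show that no lineage meets $\lambda^8$ of them. Applying this to $O(1/\varepsilon)$ values of $l$ proves part 3.

Let $j=\lceil\lambda\rceil$. Choose particles of one lineage at time $s$ in $j$ pairwise nonadjacent intervals. Trace them through decreasing time, grouped into classes by lineage, and forget a particle once it is alone. A merge splits a class, and a cut may reunite two classes. Stop when all particles are forgotten or after $j^2$ reunions.

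A *record* lists the intervals, these events and their lineages. A completed record with $q$ reunions has $j-1+q$ merges. By part 2, a class whose extreme intervals are at distance $d$ lasts at most $\lambda^2/d$.

We bound the expected number of records in increasing time, rounding $s$ to a grid of mesh $1/R$. There are $O(j^2)$ combinatorial choices per event and at most $\eta l$ choices of lineage for each forgotten particle. Each merge has rate 1. A class follows a unique lineage until the first cut between its extreme intervals, so each reunion contributes a factor of at most 1.

If the class formed by a merge next merges again, or survives to $s$, then the merge lies within $O(\lambda^2/d)$ of that later time. Each of the other merges, of which there are at most $q$, lies within $j\lambda^2/l$ of a later merge.

Select the $j-1$ merges that connect previously unconnected particles. For each, sum over the offset between two intervals that it connects. This gives a factor $C\lambda^3/l$ for a merge of the first kind and $CL\lambda^3/l$ for one of the second kind. Each remaining merge gives $C\lambda^3/l$. The expected number of completed records is therefore at most
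$$R^C(C\lambda^5)^j\sum_{q\ge0}(\lambda^8L/l)^q\le 2R^C(C\lambda^5)^j .$$
Records stopped early contribute at most $R^{Cj}(\lambda^8/l)^{j^2}\le1$. A lineage meeting $\lambda^8$ intervals gives at least $\lambda^{6j}$ records, so Markov's inequality completes the argument.

*Part 4.* Put $w=\lambda^6/\ell$. When a component first has at least $j$ events, it has at most $2j$. If it involves $i$ initial pieces, these can be chosen in at most $k^i$ ways, and $i-1$ of its events are connecting merges, each of rate 1. Every other event has rate at most $|c|$. The probability is at most $C_jk(|c|w)^j$. Since $|c|w=\lambda^6H^{-1/4}$, a large constant $j$ suffices.

*Part 5.* Let $J$ be the union of the cells on one side of $c$ at offsets in $[2^i,2^{i+1})$, where $i\ge1$. Let $Y$ count the pairs consisting of a piece in $c$ and a linked piece in $J$.

Merges give $Y$ an upward drift of at most $k\eta|J|$. Cuts never increase $Y$, and they remove each pair at rate at least $|J|/2$. By part 3, jumps are at most $y=\lambda^C$. The generator applied to $e^{Y/y}$ is therefore at most
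$$y^{-1}|J|\,(2\eta k-Y/4)\,e^{Y/y}.$$
Starting a time $\lambda^{C'}/|c|$ earlier from $Y\le yk$, we obtain $Y\le C\eta k$ w.h.p. Summing over the $O(\lambda)$ sets $J$ gives at most $Ck$ pairs, and part 5 follows.

Part 6 needs a lemma.

**Lemma 1.** *Let $I\subset[s_0,s_0+\lambda^6/\ell]$ be an interval and let $r\ge\ell/4$. Select at most $m$ pieces of time $s_0$ before $I$ begins. W.h.p., at most $Cme^{-r|I|/8}+\lambda^C$ of them contain a particle whose lineage has no cut within distance $r$ on a given side during $I$.*

*Proof.* Cuts after $s_0$ divide each selected piece into at most $C$ fragments, by part 4. Kill a fragment when, during $I$, its lineage is cut beyond its cell on the given side and within distance $r$ of all its particles.

Each fragment is killed at rate at least $r/2$ and splits at rate $o(r)$. By parts 3 and 4, at most $y=\lambda^C$ fragments die together. Let $Y_s$ count the survivors, and let $s_1$ be the end of $I$. Then $\exp(y^{-1}e^{-r(s_1-s)/8}Y_s)$ is a supermartingale, which gives the bound. ∎

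*Part 6.* By the proof of part 5, at most $C\eta k\log\lambda$ pieces of $c$ are linked at $s_0$ to material at distance between $\ell/\lambda$ and $5\ell$.

Each other piece gains material within distance $5\ell$ at rate $O(\eta\ell)$. Its lineage is cut within distance $2\ell/\lambda$ at rate $O(\ell/\lambda)$. By (4.1), these events affect $O(b^4k/\lambda)$ pieces during a period $2\Delta$.

Lemma 1, applied to intervals of length $b/(2\ell)$, handles the second condition for quietness. Part 4 transfers the bound to later times in the span. ∎

### 4.2. Proof of Proposition 2

Consider a new request. Given the past, take those of its indices that name a transition not named with higher priority. They correspond one-to-one to these transitions, and the correspondence preserves intensity. Averaged over its answer, the request only changes which independent Poisson clock drives these transitions. Thus
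$$E(P_{\sigma'}\mid\sigma)=P_\sigma .$$
For a request stopped at its first point, apply this identity to the whole request and, by the strong Markov property, to its unexplored remainder. Hence $P_\sigma$ is a bounded martingale, which proves part 1.

The restriction of $P_\sigma$ to $[0,s_0]$ depends only on requests before $s_0$. It remains a martingale when randomness after $s_0$ is revealed in advance, and it does not change at such a revelation. (For a request that straddles $s_0$, reveal the later part first.) This martingale is the conditional law of $X|_{[0,s_0]}$. So each revealed variable is conditionally independent of $X|_{[0,s_0]}$, which proves part 2. ∎

### 4.3. Proof of Proposition 3

We argue by induction over the tasks. Let $s^*$ be the time of the current task, so that no task is pending before $s^*$. All times below are at most $s^*$. We repeatedly use the fact that a transition named by a requested index can occur only at an effective point.

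Say that an active thread $x$ *tracks* $z$ at $s$ if they have been linked since some time in the life of $x$ at which one of two things held. Either they were visibly linked, or they were joined by a merge named by a request of $x$.

**Lemma 2.** *As time decreases, the territory of an active thread $x$ loses a position only at a known cut of its lineage between $x$ and that position. If $x$ is alive at $s$, $x\sim z$, and their midpoint lies in the territory of $x$, then $x$ tracks $z$.*

*Proof.* Each strip of a sweep ends at such a cut. The part of an original cut region at distance greater than $r$ lies after $t_r$, so it is covered by stages already completed. This proves the first claim.

The midpoint therefore stays in the territory for as long as the link exists. Suppose the link is never visible. When it forms, the midpoint lies in the strip of some stage $r$. Then $|z-x|\le4r$, and part (a) of that stage names the merge. ∎

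For a thread $x$ of an intact probe, its *family* at $s$ is the union of the atoms of $x$ and of its descendants born before $s$. By (B3) and (D3),

$(*)$ the family contains no center of another thread alive at $s$.

Call a particle *watched* if it is marked, or if it lies within $\lambda\ell/2$ of a thread position or cut point of the probe.

**Lemma 3.** *Let $x$ belong to an intact probe.*

1. *Let $(x,t)$ be a star and $0\le t-s\le b/(16\ell)$. If $z$ is watched, $|z-x|(t-s)\le3b$, and $z\sim x$ at $s$, then $z$ is in the family of $x$.*
2. *Every particle that is linked to $x$ and lies in one of its windows is in its family.*
3. *At a time covered by one of its cut regions, $x$ is not tracked by an active thread. Nor is it linked to another thread whose requested cut positions meet that region.*
4. *The cut points of $x$ more than $8\ell$ from its position are effective.*

*Proof.* We use induction on time, simultaneously for all intact probes. Part 1 and $(*)$ imply:

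$(**)$ the two lineages of a ring of an intact probe contain no live center other than its two ends.

*Part 1.* Suppose that $z$ is outside the atom of $x$. If $|z-x|\ge512\ell$, choose a power of two $D\in(|z-x|/32,|z-x|/16]$. The corresponding regular cut point comes before $s$, is effective by induction, and separates $x$ from $z$. If $|z-x|<512\ell$, quietness provides a separating cut within time $b/\ell$ before $s$.

In both cases the link formed inside the merge region (3.1). Since $z$ is watched, it formed at an effective point. By (B4), this point is a ring of an intact probe. By $(**)$, it is a ring of $x$. Now apply part 1 to the star of the child.

*Part 2.* A watched particle is covered by part 1. Any other particle $z$ is far from the edges of the windows. These edges move only at effective cuts, so the cell of $z$ was in the outer window when the link formed. As above, it formed at a ring of $x$. The child's outer window contains $z$, and induction applies.

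*Part 3.* An active thread that tracks $x$ is marked, so it lies outside the atom of $x$. By quietness, their link formed within the span. It therefore formed at an effective point. By $(**)$, this point is not a ring of an intact probe, which contradicts (B4).

For the second claim, two intersecting intervals around the two centers cover their midpoint. If the midpoint lies in the cut region of an intact thread, part 1 and $(*)$ exclude the link. Otherwise Lemma 2 shows that an active thread tracks $x$.

*Part 4.* By part 3, no other thread names the cut. If a visible index named it, some linked particle would lie within $2\ell$ of it. That particle is watched and so lies in the family. This contradicts (D3), (D4) or the distance $8\ell$. ∎

*Intact probes.* We claim that the part of the lineage of $x$ in its inner window is determined at all times. When that window is within $16\ell$ of $v$, this part is the atom of $x$. In increasing time it changes in only two ways.

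The first is a cut. By Lemma 3, this is either a cut point of $x$ or a visible cut of an atom in the window. A cut point of $x$ is effective exactly when it is farther than $\ell(s)$ from the atom of $x$. The window grows only at effective cuts, and the added part then contains no linked particle.

The second is an inner ring. Both outer windows are then full, so the two lineages lie in two disjoint families that are far apart. Together with $(**)$, this shows that only indices of $x$ name the merge. Among these the inner window has priority. The ring is thus effective exactly when its slot comes first among the slots of the child's lineage in that window. These slots are known by induction, since no atom meets an edge of the window.

In particular, an intact probe determines the whole lineage of its root.

*Active threads.* Let $x$ be active, and let $z$ be an active center or an ordinary particle whose territory meets that of $x$ at $s$. If they are linked, then either the link is visible or one tracks the other.

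Take the last time at which they were visibly linked or were joined by an evaluated effective merge. If there is no such time in the relevant lives, they are unlinked. Otherwise they are linked at $s$ exactly when no known cut of either lineage has since fallen between them. Indeed, without such a cut, Lemma 2 shows that their territories covered the segment between them throughout.

Now consider a cut in the territory of $x$. Every index that names it belongs to a linked particle whose territory contains the cut. Lemma 3 excludes the indices of intact probes. The other owners are acquaintances, and their links have just been determined. So all cuts in the territory can be classified.

We must also check that part (b) of a sweep misses no cut ahead of it. Let such a cut lie in $(x+r,x+2r]$ and have owner $z$.

- If $z\in[x,x+r]$, then $x$ tracks $z$ by Lemma 2.
- If $z\in(x+r,x+4r]$, the link formed after the initial value of $\tau$, so $x$ tracks $z$ by part (a).
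- Otherwise the midpoint lies in the territory or cut region of $z$.

In each case Lemma 3 excludes a point of an intact probe, and $z$ is already an acquaintance.

At the time of a swept star, the territory covers the whole sequence. The lineage then consists of the particles supplied by visible links and evaluated effective merges, less those since cut away.

Thus both lineages of a merge point are known when it is evaluated. Its effectiveness can be read from the visible requests and the requests of the centers in these lineages. The two lineages also determine the update in Step 4. ∎

### 4.4. Proof of Proposition 4

The *skeleton* of a probe records the positions and times of its threads, stars and cut points before any request for marked slots. It does not record slots. Relative to the root, its law depends only on $\ell$ and $R$. It has fewer than $b^3$ threads and stars.

**Lemma 4.** *A probe has a defect with probability at most $b^6/\lambda$.*

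*Proof.* Start from one full window and follow its descendants without resets. Ignore windows shorter than $\lambda\ell$, in which any ring is a defect (D3). A window of length $l$ produces children at rate $\eta l$, and shrinks by a factor of at least $4/3$ at rate at least $l/3$. On each of $O(\lambda)$ length scales, its number of children is therefore dominated by a geometric variable of mean $O(\eta)$.

Group the scales into bands of $\gamma/\eta$ scales, with $\gamma$ small. Within a band we have a subcritical branching process with a uniform exponential moment. There are $O(1)$ bands, and a child never starts at a larger scale. So the total progeny exceeds $b$ with probability at most $Ce^{-b/C}$.

By the strong Markov property in decreasing time, the same bound holds for the search started by each reset. If all these searches have at most $b$ rings, there are at most $b(2b+1)$ rings in total. This handles (D1).

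Each rectangle in the definition of regularity has area $b/8$, and a cut region has area $O(b\lambda)$. This handles (D2).

The positions that are forbidden in (D3) have measure at most $\lambda^4\ell$. By (3.1), their intensity is $O(\eta b\log\lambda)$ per star. In the absence of (D3), threads are at least $\lambda\ell$ apart, so (D4) has intensity $O(b/\lambda)$ per pair of a star and a thread. Summing over $O(b^2)$ stars and threads proves the lemma. ∎

Put $g=b^5$ and $a=b^6$.

**Lemma 5.** *W.h.p. every thread has at most $C\lambda^2$ stars and a life shorter than $\lambda^5/\ell$. Moreover, for fixed $s_0$, the run can be constructed with an independent flag for each thread, present with probability at most $\lambda^{-100}$, such that w.h.p. every unflagged thread has at most $g$ stars after $s_0$. The flags use only randomness after $s_0$.*

*Proof.* By Proposition 1(2), $t-\tau\le\lambda^2/r$ in stage $r$. The *rank* of a new star is the value of $r$ at which it was found. Suppose that the thread has so far $Z\le\lambda^3$ stars, and fix a scale $D$.

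Let $S$ consist of the following tiles at the scales $d\in[\ell,D]$:

- those containing the time of a star;
- those meeting $[t-2b/d,t]$ for an original star $(x,t)$;
- those of scale $\ell$ between the original stars.

A star of rank greater than $d\lambda^5$ is within time $1/d$ of an ancestor star that is original or has rank at most $d\lambda^5$. Consequently
$$|S|\le Cb^4\lambda+C\sum_{\text{new stars}}\bigl(1+\log_2(D\lambda^5/r)\bigr)_+ .$$

Extend each tile of $S$ through the preceding tiles of its scale, up to and including the first blocking one. The resulting set covers the time intervals of all stages $r\le D$. It is connected, because each new star lies in the first-stage interval of an earlier star. It has at most $2|S|$ blocking tiles, and hence at most $4|S|+\lambda$ tiles. The requests (a) in these stages therefore have total intensity at most $C\eta(|S|+\lambda)$.

Group the ranks into $O(1)$ bands of $\gamma/\eta$ scales, and let $n_j$ count the new stars in band $j$. For small $\gamma$, the intensity $\Lambda_j$ requested in band $j$ satisfies
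$$\Lambda_j\le C\Bigl(b^4+\sum_{i<j}n_i\Bigr)+\frac{n_j}4+C\eta Z\log\lambda .$$

Generate the answers in band $j$ by reading successive intervals of a unit Poisson process $\Pi_j$. With probability at least $1-e^{-y}$, we have $\Pi_j(u)\le2u+y$ for all $u$, and then $n_j\le2\Lambda_j+y$. Induction over the bands gives $Z\le C(b^4+y)+o(1)Z$, so $Z\le C(b^4+y)$.

Taking $y=\lambda^2$ proves the first assertion and maintains the assumption $Z\le\lambda^3$. For the second, apply the same argument to the stars and requests after $s_0$. Flag the thread if some $\Pi_j$ violates the bound with $y=b$. ∎

*Proof of Proposition 4.* Call a landing a *root landing* if it is visible or comes from a request (a). Stop the run if some box receives more than $b\eta k$ root landings. We show that w.h.p. each box has received only $O(\eta k)$ by then, so that this stop never occurs.

Below, "landings" also include the Poisson points in the unrequested parts of the merge regions of probes. All times involved in one estimate are so close that $\ell$ and $k$ vary by at most a factor of 2. Fix a box $Q$.

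**1. The number of threads.** Consider any set of locations attached to a skeleton, of expected size $m$. By translation invariance and the bound on root landings, the sum over all roots of the expected number of these locations in $Q$ is at most $Cmb\eta k$. A merge region has intensity $O(b)$. Hence (4.1) and Lemma 4 give w.h.p.:

- at most $b^5\eta k$ landings lie in $Q$;
- the merge regions of probes have total intensity at most $b^5\eta k$ in $Q$;
- at most $\lambda^{-1/2}\eta k$ threads of defective probes are born in $Q$.

A *$Q$-probe* is a probe whose skeleton has a thread born in $Q$. The centers in the skeletons of all $Q$-probes are the *$Q$-centers*. There are at most $b^8\eta k$ of them.

**2. Slow stages.** Call a star *exceptional at $r$* if its thread has more than $g$ stars, or if $t-\tau>a/r$ at the start of stage $r$ on either side. We claim that, in one row and on average over any $\lceil r/\ell\rceil$ consecutive cells,
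$$\text{the number of stars exceptional at } r \text{ is at most } \lambda^{-50}\eta k \text{ per box.} \tag{4.2}$$
Threads with more than $g$ stars are covered by Lemma 5 and (4.1).

For the other threads, fix a multiple $s_0$ of $1/r$ and consider stars with times in $(s_0,s_0+1/r]$. The center of an exceptional one has no cut within distance $r$ on some side during
$$[\,s_0-(a-1)/r,\ s_0-2b/r\,].$$
This property is determined by $X|_{[0,s_0]}$. By Lemma 1 and Proposition 1(4), at the thread's birth it holds for a fraction at most $e^{-a/20}$ of the slots.

Define the *potential stars* of a thread as follows. Start from its birth time. From each time $t$ obtained, take all its merge points, in either copy and whether requested or not, that satisfy
$$0<(t-s)(|u-v|+\ell)\le20\lambda^2,\qquad |u-v|\le200R .$$
Iterate $g$ times. W.h.p. this produces at most $\lambda^{4g}$ times. They include all the stars under consideration and do not depend on the thread's slot.

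Reveal $X|_{[0,s_0]}$ at the outset, and reveal the potential stars after $s_0$ before the slot. By Proposition 2(2), the slot is still uniform. By (4.1), the number of exceptional stars in the given cells and time interval is at most $2e^{-a/20}$ times the number of potential stars there, plus $\lambda^{4g+2}$.

Sum over the $O(\lceil r/\ell\rceil)$ values of $s_0$ in the row. The product $e^{-a/20}\lambda^{4g}$ is smaller than any fixed power of $1/\lambda$, while $\lambda^{4g}=R^{o(1)}$ and $\eta k\ge R^{\varepsilon/2}$. This proves (4.2).

Put $\Delta_1=b^{12}/\ell$. A thread with no star exceptional at the first stage has a life of length $o(\Delta_1)$. By item 1 and (4.2), for any probe a fraction at most $\lambda^{-1/2}$ of the slots of any cell contain marked centers.

**3. Breaks of types (B1) and (B2).** By Proposition 1(6), each $Q$-center fails to be quiet with conditional probability at most $\lambda^{-1/2}$.

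By item 2, the requests for marked slots take up a fraction at most $\lambda^{-1/2}$ of the intensity of any merge region. Thus (4.1) bounds by $b^C\lambda^{-1/2}\eta k$ both the number of $Q$-probes broken in these ways and the number of threads born in $Q$ under (B2).

**4. Breaks of types (B3) and (B4).** We first show that such a break, for a probe with span $[s_0,t]$, implies:

$(\dagger)$ some center $x$ of the probe is linked at $s_0$ to the center $z$ of another thread that is alive during the span.

For (B3) this holds because atoms are constant. For (B4), let $z$ be the end of the merge point that is linked to $x$. No task is pending before the time of this point. By Lemma 3 and $(*)$, $z$ is active, and by Lemma 2 it tracks $x$. If their link had formed after $s_0$, the probe would already have been broken by (B3) or by an earlier instance of (B4). This proves $(\dagger)$.

The $Q$-probes have only $O(1)$ possible values of $s_0$, so fix one. Reveal $X|_{[0,s_0]}$. Reveal each flag before the slot of its landing, and likewise the skeleton of each probe whose span starts at $s_0$. Proposition 2(2) applies, so the slots remain uniform. In the rest of this item, "lineage" means lineage at time $s_0$.

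By Proposition 1(4, 5), a $Q$-center lies in a heavy lineage with conditional probability $O(\lambda^{-1/4})$. We count all such centers as satisfying $(\dagger)$.

Call a landing after $s_0$ *relevant* if its time is at most $s_0+\Delta_1$, or if it is flagged and its time is at most $s_0+3\lambda^5/\ell$. It *hits* the lineage that contains its center. A landing hits a given lineage meeting its cell with probability at most $C/k$. So the total conditional probability of relevant hits on a lineage that is not heavy is at most
$$C\lambda^{1/4}b^{17}\eta\le\lambda^{-2/3}.$$

We apply (4.1) twice. First, only $O(\lambda^{-2/3}k)$ of the non-heavy lineages meeting a given cell are ever hit. A $Q$-center therefore lands in one that is already hit with conditional probability $O(\lambda^{-2/3})$. Second, the non-heavy lineages first hit by a $Q$-center receive $O(\lambda^{-2/3}b^8\eta k)$ further hits in total.

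It remains to treat a thread $z$ in $(\dagger)$ that is unflagged and born after $s_0+\Delta_1$. It has at most $g$ stars after $s_0$, yet its life reaches the span. Hence $z$ has a period of length $2a/\ell$ after $s_0$ with no cut within distance $\ell/2$ on one side. This period contains two consecutive intervals of the grid of mesh $a/(2\ell)$. When the slot of $x$ is drawn, either the clock has passed the first interval or it has not entered the second.

In the first case, apply Lemma 1 to all pieces of the lineages meeting the cell of $x$, and sum over the grid intervals. The affected slots are already known to the observer, and their fraction is at most $\lambda^{-10}$.

In the second case, for each grid interval, select the pieces of the lineages of those $Q$-centers that are drawn before the clock enters it. The cuts in question are visible and have not yet been sampled, so the proof of Lemma 1 applies in the observer's filtration. In total at most $\lambda^{-10}\eta k$ lineages are affected. Each contains at most one $Q$-center that has not already been counted.

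Thus $(\dagger)$ holds for $O(\lambda^{-1/4}b^8\eta k)$ of the $Q$-centers.

**5. Conclusion.** By items 1, 3 and 4, at most $\lambda^{-1/5}\eta k$ active threads are born in any box. Apart from the threads covered by (4.2), each has at most $g$ stars, lying within $\Delta_1$ of its birth. So each box contains at most $\lambda^{-1/6}\eta k$ stars of active threads.

Consider the requests (a) of stage $r$ that meet $Q$. The nonexceptional stars that make them lie in $O(r/|c|)$ cells and $O(a)$ rows. Each contributes intensity at most $\eta|c|a/r$ in $Q$. For exceptional stars, replace $a$ by $\lambda^2$ and use (4.2). Summing over $O(\lambda)$ stages gives intensity at most
$$C\eta\lambda\,\bigl(a^2\lambda^{-1/6}+\lambda^{-46}\bigr)\,\eta k=o(\eta k).$$
Visible landings have intensity $O(\eta k)$ in $Q$. By (4.1), the number of root landings in $Q$ is $O(\eta k)$, as required.

There are $O(\lambda)$ values of $\ell$, and for each of them the sum of $k$ over all boxes is $O(RH)$. So there are at most $RH\lambda^C<R^3$ stars. Lemma 5 bounds the lives, and Proposition 1(1) bounds the number of pieces.

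Finally, cuts at positions carrying material have intensity at most $N\,du\,dt$, and any two particles at one position merge at rate 1. Consider position 0 and the two sides of each cut made before time $t$. A union bound shows that some tree is incomplete at time $t$ with probability at most
$$CN^2(1+NRt)e^{-t}. \tag{4.3}$$
At $t=T$ this is negligible, so w.h.p. Step 5 is not used. ∎

### 4.5. Proof of Theorem 1

All requests, and the decision to enter Step 5, depend only on the transcript. By Proposition 3, the output is in every case the tree sequence of a path drawn from $P_\sigma$. Proposition 2(1) gives part 1 of the theorem, and the statement about *SC* follows from [6, Theorem 8].

We now bound the running time, first on the high-probability events above.

*Trees.* Store each piece as a sorted list of segments, labeled by a tree node and its least sample number. A merge creates no new segment endpoints. A cut creates at most two, and only if the lineage carries material at that position. The expected number of such cuts is $O(R(\log N+T))$. So the number of segments present at any one time is bounded by a variable of mean $R\lambda^C$.

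A list is processed only when its piece changes, which happens at rate at most $2|c|$, or when $\ell$ changes. Since $\int_{t_0}^T\ell(t)\,dt=O(H\lambda)$, the expected cost is $RH\lambda^C$.

The same bound covers Step 1. As at the start of Section 4.1, w.h.p. there are at most $8\max(R,\lambda^2/t)$ lineages, and never more than $8R$. The rate at which a lineage changes therefore integrates to $H\lambda^C$ over $[0,t_0]$.

*Searches.* Keep the history of each slot and the visible links of each piece. A lineage has at most $\lambda^C$ pieces. Following a particle through the life of a thread takes at most $C$ changes of piece. By item 1 of Section 4.4 and (4.1), each slot receives $O(\lambda^2)$ landings per row. It also has $O(\lambda^2)$ visible cut points per row.

To answer the requests for marked slots, draw all points in a merge region when its star is created, and file them by slot and time. A point enters the transcript only if it is requested. Unrequested points influence no decision and are discarded in Step 5. When a thread is created or its life grows, only $\lambda^C$ filed points need inspection. Requests with empty answers are kept implicitly, by recording when each life was extended.

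Register each evaluated merge point at the pieces of its two lineages. It creates at most $\lambda^C$ acquaintances and instances of (B4). Each thread has at most $\lambda^C$ stages, cut points of its own, and cuts of its lineage in its territory. Each stage, lineage computation or test of one of its own points needs one pass through its registrations. A test of another owner's cut point uses only that point's stored effectiveness and the records of the pair concerned.

With search trees and a priority queue, the total work is thus $\lambda^C$ times the number of threads and visible points. By Proposition 4, this is $RH\lambda^C$.

*The exceptional event.* In every run there are $O(R^3)$ stars before Step 5, and all requests have polynomially bounded intensity. In Step 5 we generate nontrivial transitions at their usual rates and reject those named by the transcript, at polynomial cost for each. The number of lineages is dominated by the birth and death chain of Section 4.1, and the duration has the tail (4.3).

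Hence the total running time has second moment at most $R^{C_1}$, where $C_1$ does not depend on $\alpha$. Take $\alpha=C_1$. By the Cauchy–Schwarz inequality, the exceptional event contributes $O(1)$ to the expectation.

The expected running time is therefore $O(RH\lambda^C)=O(R^{1+2\varepsilon})$. Since $\varepsilon$ was arbitrary and lengthening the sequence leaves $R=O_\varepsilon(N+\rho)$, the theorem follows. ∎

## References

[1] Anand, K. and Jerrum, M. Perfect sampling in infinite spin systems via strong spatial mixing. arXiv:2106.15992.

[2] Baumdicker, F. et al. (2022). Efficient ancestry and mutation simulation with msprime 1.0. *Genetics* **220** iyab229.

[3] Bérard, J. and Piau, D. Coupling from the past times with ambiguities and perturbations of interacting particle systems. arXiv:1206.4983.

[4] Biswas, A. S., Rubinfeld, R. and Yodpinyanee, A. Local access to huge random objects through partial sampling. arXiv:1711.10692.

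[5] Chen, G. K., Marjoram, P. and Wall, J. D. (2009). Fast and flexible simulation of DNA sequence data. *Genome Res.* **19** 136–142.

[6] Chen, X., Ma, Z.-M. and Wang, Y. (2014). Markov jump processes in modeling coalescent with recombination. *Ann. Statist.* **42** 1361–1393.

[7] Fernández, R., Ferrari, P. A. and Garcia, N. L. Perfect simulation for interacting point processes, loss networks and Ising models. arXiv:math/9911162.

[8] Griffiths, R. C. and Marjoram, P. (1997). An ancestral recombination graph. In *Progress in Population Genetics and Human Evolution* 257–270. Springer, New York.

[9] Hudson, R. R. (1983). Properties of a neutral allele model with intragenic recombination. *Theor. Popul. Biol.* **23** 183–201.

[10] Kelleher, J., Etheridge, A. M. and McVean, G. (2016). Efficient coalescent simulation and genealogical analysis for large sample sizes. *PLoS Comput. Biol.* **12** e1004842.

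[11] Lambert, A., Miró Pina, V. and Schertzer, E. (2021). Chromosome painting: How recombination mixes ancestral colors. *Ann. Appl. Probab.* **31** 826–864.

[12] Marjoram, P. and Wall, J. D. (2006). Fast "coalescent" simulation. *BMC Genet.* **7** 16.

[13] McVean, G. A. T. and Cardin, N. J. (2005). Approximating the coalescent with recombination. *Philos. Trans. R. Soc. B* **360** 1387–1393.

[14] Staab, P. R., Zhu, S., Metzler, D. and Lunter, G. (2015). scrm: Efficiently simulating long sequences using the approximated coalescent with recombination. *Bioinformatics* **31** 1680–1682.

[15] Wang, Y., Zhou, Y., Li, L., Chen, X., Liu, Y., Ma, Z.-M. and Xu, S. (2014). A new method for modeling coalescent processes with recombination. *BMC Bioinformatics* **15** 273.

[16] Wiuf, C. and Hein, J. (1997). On the number of ancestors to a DNA sequence. *Genetics* **147** 1459–1468.

[17] Wiuf, C. and Hein, J. (1999). Recombination as a point process along sequences. *Theor. Popul. Biol.* **55** 248–259.
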